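\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\da}{\mathfrak a}
\newcommand{\db}{\mathfrak b}
\newcommand{\dc}{\mathfrak c}
\newcommand{\dl}{\mathfrak l}
\newcommand{\du}{\mathfrak u}
\newcommand{\dU}{\mathfrak U}
\newcommand{\dZ}{\mathfrak Z}
\newcommand{\dsl}{\mathfrak{sl}}
\newcommand{\dgl}{\mathfrak{gl}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\td}{\tilde\delta}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ev}{ev}

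\title[Coinduction and differential operator modules]{Coinduction and injective submodules of differential operator modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The differential operators from a tensor density module to a tensor field module on $\mathbb R^m$ form a module of the projective algebra $\dsl_{m+1}$. Conley and Grantcharov decomposed this module into indecomposables and found in it all the indecomposable injectives of the parabolic category $\cO^{\dgl_m}(\dsl_{m+1})$. We give a short proof of their theorem. For generic density weight, the module is the polynomial part of a module coinduced from $\dgl_m$, so its blocks are injective by Frobenius reciprocity. For any other weight, each block either splits visibly or is carried to a generic block by a rescaling of symbols.

\bigskip\noindent{\sc 2020 Mathematics Subject Classifications:} 17B10, 17B66
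\end{abstract}

\maketitle

\section{Introduction}

Tensor fields on $\mathbb R^m$ realize the co-Verma modules of the category $\cO$ of $\dgl_m$-finite modules of $\dsl_{m+1}$ with weights bounded above. The injective objects of this category, described by Rocha-Caridi \cite{RC80}, are in some cases larger than co-Verma modules. Conley and Grantcharov \cite{CG17} realized all the indecomposable ones in the modules $\D_\gamma(\delta)$ of differential operators from densities of weight $\gamma$ to tensor fields. Their main theorem, Theorem~\ref{main} below, gives the complete decomposition of $\D_\gamma(\delta)$ for all $m$, $\gamma$, and $\delta$. When the range also consists of densities, the associated splitting problem is that of projective quantization, studied by Lecomte and Ovsienko \cite{LO99} and settled by Lecomte \cite{Le00}; see also \cite{Mi12}.

Each block of $\D_\gamma(\delta)$ is composed of at most two co-Verma modules, and the difficulty is to identify the extension. In \cite{CG17}, the only proof in full generality known to us, this is done by finding the Jordan form of the Casimir operator. That requires highest weight vectors obtained from the extremal projector, a non-vanishing theorem for components of powers of the divergence, and a computation on tree-like subspaces. The extension is then recognized using the structure of the injectives and the Ext groups between co-Verma modules.

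Our proof uses none of these. It rests on the observation that for $(m+1)\gamma \notin -\bN$ and $M$ in $\cO$,
\[
   \Hom_{\dsl_{m+1}}\bigl(M, \D_\gamma(\delta)\bigr) \simeq \Hom_{\dgl_m}\bigl(M, L_{\dgl_m}(\delta)\bigr).
\]
The right side is exact in $M$, so all blocks of $\D_\gamma(\delta)$ are injective, and there is no extension class to compute. For the other values of $\gamma$, note that $\gamma$ enters the action only through one scalar $q_n$ linking order $n$ to order $n-1$. If one of the scalars between the two orders occupied by a block is zero, the block splits. If none is, they can be rescaled to generic values. Beyond elementary highest weight theory, we need only the Pieri rule and Harish-Chandra's theorem on infinitesimal characters.

Several ingredients are not new. Obtaining projectives from modules induced from a Cartan or Levi subalgebra goes back to \cite{BGG76, RC80}. The displayed isomorphism is a dual form of the known principle that a tensor product of two opposite Verma modules is induced from the Levi subalgebra; see Section~3.1 of \cite{KST05} for the Borel case and Proposition~2.2 of \cite{Mu12} for the quantum parabolic case. The preliminary computations of Sections~\ref{SC} and~\ref{SM} are streamlined from \cite{CG17}, and our argument for the split case is the alternative indicated at the end of Section~8 of that paper. Rescaling symbols degree by degree is familiar from the classification of subquotients of these modules \cite{LO99, CL13}. Lemma~\ref{notinj} is a known fact \cite{RC80}, which we reprove using the Casimir operator in the manner of Kostant \cite{Ko61}. Our contribution is to identify $\D_\gamma(\delta)$ with a coinduced module and to derive the theorem from this.

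Sections~\ref{SL} and~\ref{TF} fix notation, and Section~\ref{MR} states the results. Section~\ref{SC} computes the action on differential operators, Section~\ref{SM} locates the repeated infinitesimal characters, Section~\ref{INJ} treats injectivity, and Section~\ref{PR} completes the proofs.

\section{Properties of $\dsl_{m+1}$} \label{SL}

We follow the conventions of \cite{CG17}. In particular, $m \ge 1$, $0 \in \bN$, and $e_1, \ldots, e_m$ is the standard basis of $\bZ^m$.

\subsection{The projective subalgebra}

Put $\partial_j := \partial/\partial x_j$, $\E := \sum_1^m x_j \partial_j$, and $Y_j := x_j \E$. Let $\dc$, $\dl$, and $\du$ be the complex spans of the vector fields $\partial_j$, $x_i \partial_j$, and $Y_j$, respectively. Then $\dc$ and $\du$ are abelian, and $\dl \simeq \dgl_m$. The projective algebra $\da := \dc \oplus \dl \oplus \du$ is identified with $\mathfrak{pgl}_{m+1} \simeq \dsl_{m+1}$ by
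\[
   e_{00} \mapsto -\E, \qquad e_{0j} \mapsto \partial_j, \qquad e_{j0} \mapsto -Y_j, \qquad e_{ij} \mapsto x_i \partial_j.
\]
Its affine subalgebra $\db := \dc \oplus \dl$ is parabolic.

A weight is a vector $\lambda = \sum_0^m \lambda_j \ep_j$ with $\sum_0^m \lambda_j = 0$; its value on $x_j \partial_j$ is $\lambda_j$. Thus $\partial_j$ has weight $\ep_0 - \ep_j$ and $Y_j$ has weight $\ep_j - \ep_0$. The positive roots are the $\ep_i - \ep_j$ with $i < j$. We call $\lambda$ \emph{integral} if $\lambda_j - \lambda_{j+1} \in \bZ$ for $0 \le j < m$, and \emph{dominant integral} if these differences are in $\bN$. We call it \emph{admissible} if $\lambda_j - \lambda_{j+1} \in \bN$ for $1 \le j < m$. The irreducible modules of $\da$ and $\dl$ of highest weight $\lambda$ are written $L(\lambda)$ and $L_\dl(\lambda)$. The latter is finite dimensional exactly when $\lambda$ is admissible.

\subsection{Infinitesimal characters}

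Let $\chi_\lambda$ be the character by which the center $\dZ(\da)$ of $\dU(\da)$ acts on a highest weight vector of weight $\lambda$. Call
\[
   \lambda_0,\ \lambda_1 - 1,\ \ldots,\ \lambda_m - m
\]
the \emph{shifted coordinates} of $\lambda$, and call $\lambda$ \emph{regular} if they are distinct. By Harish-Chandra's theorem \cite[Chapter~1]{Hum08}, $\chi_\lambda = \chi_{\lambda'}$ if and only if $\lambda$ and $\lambda'$ have the same shifted coordinates up to order.

For $\mu$ dominant integral and $0 \le i \le m$, let $\mu[i]$ be the weight obtained by moving the shifted coordinate $\mu_i - i$ to the front:
\[
   \mu[i] := (\mu_i - i,\, \mu_0 + 1, \ldots, \mu_{i-1} + 1,\, \mu_{i+1}, \ldots, \mu_m).
\]
These weights are admissible and distinct, and for $i \ge 1$,
\begin{equation} \label{diff}
   \mu[i-1] - \mu[i] = (\mu_{i-1} - \mu_i + 1)(\ep_0 - \ep_i).
\end{equation}

For an $\da$-module $M$, let $M^{(\lambda:N)}$ consist of the vectors killed by $(z - \chi_\lambda(z))^N$ for all $z \in \dZ(\da)$. Put $M^\lambda := M^{(\lambda:1)}$ and $M^{(\lambda)} := \bigcup_N M^{(\lambda:N)}$. We call $M^{(\lambda)}$ a \emph{block} of $M$. A module on which $\dZ(\da)$ acts locally finitely is the direct sum of its blocks, and on such modules $M \mapsto M^{(\lambda)}$ is exact.

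Since $[e_{0j}, e_{j0}] = e_{00} - e_{jj}$, the Casimir element $\Omega = \sum_{i,j=0}^m e_{ij} e_{ji}$ has the form
\begin{equation} \label{cas}
   \Omega = \Omega' - 2 \sum_{j=1}^m Y_j \partial_j, \qquad \Omega' \in \dZ(\dl).
\end{equation}
Applying this to the highest weight vector of $L(\lambda)$ shows that $\Omega'$ acts on $L_\dl(\lambda)$ by $\chi_\lambda(\Omega)$.

\subsection{The category $\cO$}

Let $\cO$ be the category of finitely generated, locally $\db$-finite weight modules of $\da$ \cite[Chapter~9]{Hum08}. Its objects have finite length, they are semisimple over $\dl$, and $\dc$ acts on them locally nilpotently. Its simple objects are the $L(\lambda)$ with $\lambda$ admissible. It has enough injectives, and $I(\lambda)$ denotes the injective envelope of $L(\lambda)$.

\subsection{Tensor products}

For $\delta$ admissible and $K \in \bN^m$, set $|K| := \sum_j K_j$ and
\[
   \lambda_K := \sum_{j=1}^m K_j (\ep_0 - \ep_j), \qquad
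   \kappa(\delta) := \{ K \in \bN^m : K_j \le \delta_j - \delta_{j+1} \text{ for } 1 \le j < m \}.
\]
As $\dc$ is dual to the standard module of $\dl$, the Pieri rule \cite[Section~15.3]{FH91} reads
\begin{equation} \label{pieri}
   S^n(\dc) \ot L_\dl(\delta) \simeq \bigoplus_{K \in \kappa(\delta),\ |K| = n} L_\dl(\delta + \lambda_K).
\end{equation}
We also use the standard bound
\begin{equation} \label{bound}
   \bigl[ U \ot L_\dl(\lambda) : L_\dl(\lambda') \bigr] \le \dim U_{\lambda' - \lambda},
\end{equation}
where $U$ is any direct sum of finite dimensional simple $\dl$-modules. It holds because, if $v_\lambda$ is the highest weight vector, $U \ot v_\lambda$ generates $U \ot L_\dl(\lambda)$ under the negative root vectors of $\dl$.

\section{Tensor fields and differential operators} \label{TF}

Let $(\phi, V)$ be a finite dimensional $\dl$-module. The \emph{tensor field module} $\F(V)$ is $\bC[x] \ot V$, on which a vector field $X = \sum_j X_j \partial_j$ acts by
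\[
   X + \Div_\phi(X), \qquad \Div_\phi(X) := \sum_{i,j} (\partial_i X_j)\, \phi(x_i \partial_j).
\]
In particular, $\partial_j$ acts by differentiation, and
\begin{equation} \label{divY}
   \Div_\phi(Y_j) = x_j \phi(\E) + \sum_r x_r \phi(x_j \partial_r).
\end{equation}
For $\lambda$ admissible, write $\F(\lambda)$ for $\F(L_\dl(\lambda))$. This is the parabolic co-Verma module, but we need only the following familiar properties.

\begin{lemma} \label{F}
$\F(\lambda)$ is in $\cO$, has infinitesimal character $\chi_\lambda$, and has simple socle $L(\lambda)$. In particular, it is indecomposable.
\end{lemma}

\begin{proof}
By differentiation, every non-zero submodule contains the constants $L_\dl(\lambda)$. These are killed by $\dc$, so they generate a simple socle $L(\lambda)$. For $z \in \dZ(\da)$, the endomorphism $z - \chi_\lambda(z)$ kills the constants and, commuting with $\E$, preserves degree. Its image therefore contains no non-zero constants, and so is zero. Finally, $\F(\lambda)$ is locally $\db$-finite with finite dimensional weight spaces, and each of its non-zero subquotients contains one of the finitely many weights $\nu$ with $\chi_\nu = \chi_\lambda$. Hence it has finite length.
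\end{proof}

For $\gamma \in \bC$, let $\bC_\gamma$ be the one dimensional module on which $x_i \partial_j$ acts by $\gamma$ if $i = j$ and by $0$ otherwise. For $\delta$ admissible, $\D_\gamma(\delta)$ is the space of differential operators with polynomial coefficients from $\F(\bC_\gamma)$ to $\F(\bC_\gamma \ot L_\dl(\delta))$. It is an $\da$-module under $X \cdot T := X \circ T - T \circ X$. The operators of order at most $n$ form a submodule $\D^n_\gamma(\delta)$, and $\D^{-1}_\gamma(\delta) := 0$.

\section{Main results} \label{MR}

Fix an admissible weight $\delta$, and put $\td_j := \delta_j - \delta_0 - j$ for $1 \le j \le m$ and $\td_{m+1} := -\infty$. We will see that the symbols of $\D_\gamma(\delta)$ are composed of the modules $\F(\delta + \lambda_K)$ with $K \in \kappa(\delta)$. Call distinct $K, K' \in \kappa(\delta)$ \emph{partners} if $\chi_{\delta + \lambda_K} = \chi_{\delta + \lambda_{K'}}$.

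\begin{prop}[{\cite[Proposition~4.2]{CG17}}] \label{partner}
Let $K \in \kappa(\delta)$ and $k := |K|$.
\begin{enumerate}
\item[(i)] $K$ has a partner if and only if
\begin{equation} \label{R}
   \delta \text{ is integral}, \qquad \delta + \lambda_K \text{ is regular}, \qquad k < \delta_1 - \delta_0.
\end{equation}
\item[(ii)] In that case the partner $K'$ is unique. If $i$ is defined by $\td_i \ge k > \td_{i+1}$, then $K'_i = \td_i - k$ and $K'_j = K_j$ for $j \ne i$. The integer $k' := |K'|$ differs from $k$ and defines the same $i$.
\item[(iii)] If $k > k'$, then $\delta + \lambda_K = \mu[i-1]$ and $\delta + \lambda_{K'} = \mu[i]$ for a unique dominant integral weight $\mu$.
\end{enumerate}
\end{prop}

Here is the theorem to be proven, together with its principal consequence.

\begin{thm}[{\cite[Theorem~4.3]{CG17}}] \label{main}
Let $\gamma \in \bC$, $K \in \kappa(\delta)$, and $k := |K|$.
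\begin{enumerate}
\item[(i)] If \eqref{R} fails, then
\[
   \D_\gamma(\delta)^{(\delta + \lambda_K)} = \D^k_\gamma(\delta)^{\delta + \lambda_K} \simeq \F(\delta + \lambda_K),
   \qquad \D^{k-1}_\gamma(\delta)^{(\delta + \lambda_K)} = 0.
\]
\item[(ii)] If \eqref{R} holds, label $K$ and its partner $K'$ so that $k > k'$, and take $i$ and $\mu$ from Proposition~\ref{partner}.
\begin{enumerate}
\item[(a)] If $k + (m+1)\gamma \notin \{1, \ldots, k - k'\}$, then
\[
   \D_\gamma(\delta)^{(\mu)} = \D^k_\gamma(\delta)^{(\mu:2)} \simeq I(\mu[i]).
\]
\item[(b)] If $k + (m+1)\gamma \in \{1, \ldots, k - k'\}$, then
\[
   \D_\gamma(\delta)^{(\mu)} = \D^k_\gamma(\delta)^{\mu} \simeq \F(\mu[i-1]) \oplus \F(\mu[i]).
\]
\item[(c)] In both cases, $\D^{k-1}_\gamma(\delta)^{(\mu)} = \D^{k'}_\gamma(\delta)^\mu \simeq \F(\mu[i])$ and $\D^{k'-1}_\gamma(\delta)^{(\mu)} = 0$.
\item[(d)] $k - k' = \mu_{i-1} - \mu_i + 1$.
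\end{enumerate}
\end{enumerate}
\end{thm}

\begin{cor}[{\cite[Corollary~4.4]{CG17}}] \label{cor}
Every $I(\delta)$ is a differential operator block:
\begin{enumerate}
\item[(i)] If $\delta$ is dominant integral, or is not regular integral, then for every $\gamma$ we have $\D_\gamma(\delta)^{(\delta)} = \D^0_\gamma(\delta) \simeq \F(\delta) \simeq I(\delta)$.
\item[(ii)] Otherwise $\delta = \mu[i]$ with $\mu$ dominant integral and $i \ge 1$. Put $d := \mu_{i-1} - \mu_i + 1$. If $-(m+1)\gamma \notin \{0, \ldots, d-1\}$, then $\D_\gamma(\delta)^{(\delta)} = \D^d_\gamma(\delta)^{(\delta:2)} \simeq I(\delta)$.
\end{enumerate}
\end{cor}

We deduce these from the following universal property. Let $\ev: \D_\gamma(\delta) \to L_\dl(\delta)$ send an operator to the value of its zeroth order coefficient at $x = 0$.

\begin{thm} \label{coind}
Suppose that $(m+1)\gamma \notin -\bN$. Then for every $M$ in $\cO$, composition with $\ev$ is an isomorphism
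\[
   \Hom_\da\bigl(M, \D_\gamma(\delta)\bigr) \to \Hom_\dl\bigl(M, L_\dl(\delta)\bigr).
\]
Consequently, every block of $\D_\gamma(\delta)$ is an injective object of $\cO$.
\end{thm}

\section{The symbol calculus} \label{SC}

Write $(\phi, V)$ for $L_\dl(\delta)$. Let $\bC[\xi]_n$ be the space of homogeneous polynomials of degree $n$ in $\xi_1, \ldots, \xi_m$. Under $\psi(x_i \partial_j) := -\xi_j \partial_{\xi_i}$, it is the $\dl$-module $S^n(\dc)$. Put
\[
   \cS^n := \F\bigl(\bC[\xi]_n \ot V\bigr),
\]
and let $\sigma$ denote the tensor field action on $\cS^n$. We identify $\D_\gamma(\delta)$ with $\bigoplus_n \cS^n = \bC[x, \xi] \ot V$ as a vector space, by writing $f(x)\, p(\xi)$ for the operator $f(x)\, p(\partial)$.

\begin{lemma} \label{action}
Put $q_n := n - 1 + (m+1)\gamma$. For $u \in \cS^n$, the action of $\da$ on $\D_\gamma(\delta)$ is
\[
   X \cdot u = \sigma(X) u \quad (X \in \db), \qquad\quad
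   Y_j \cdot u = \sigma(Y_j) u - q_n\, \partial_{\xi_j} u.
\]
\end{lemma}

\begin{proof}
A vector field $X$ acts on the domain by $X_\gamma := X + \gamma \sum_j \partial_j X_j$, and on the range by $X_\gamma + \Div_\phi(X)$. Hence for $f \in \F(V)$ and $p \in \bC[\xi]_n$,
\[
   X \cdot \bigl(f\, p(\partial)\bigr) = \bigl(Xf + \Div_\phi(X) f\bigr)\, p(\partial) + f\, [X_\gamma, p(\partial)].
\]
We must compare the last commutator with $\Div_\psi(X) p$. Put $p_j := \partial_{\xi_j} p$. Then $[x_j, p(\partial)] = -p_j(\partial)$, so $[x_i \partial_j, p(\partial)] = -\partial_j \circ p_i(\partial)$. This settles the case $X \in \db$, where $X_\gamma - X$ is constant. Next, $(Y_j)_\gamma = x_j (\E + (m+1)\gamma)$ and $[\E, p(\partial)] = -n\, p(\partial)$, so
\begin{align*}
   [(Y_j)_\gamma, p(\partial)]
   &= -n x_j\, p(\partial) - p_j(\partial) \circ \bigl(\E + (m+1)\gamma\bigr) \\
   &= -n x_j\, p(\partial) - \E \circ p_j(\partial) - q_n\, p_j(\partial).
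\end{align*}
By \eqref{divY}, the first two terms of the last line correspond to $\Div_\psi(Y_j) p$.
\end{proof}

\section{The symbol modules} \label{SM}

By Lemma~\ref{action} and \eqref{pieri}, $\D_\gamma(\delta)$ is a weight module, and
\begin{equation} \label{symb}
   \D^n_\gamma(\delta) \big/ \D^{n-1}_\gamma(\delta) \simeq \cS^n \simeq \bigoplus_{K \in \kappa(\delta),\ |K| = n} \F(\delta + \lambda_K).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{partner}]
Partition $\td_1 - \bN$ into the consecutive intervals
\[
   T_j := \{\td_j,\, \td_j - 1,\, \ldots,\, \td_{j+1} + 1\} \quad (j < m), \qquad T_m := \td_m - \bN.
\]
Put $t_j := \td_j - K_j$. The condition $K \in \kappa(\delta)$ says that $t_j \in T_j$ for all $j$. After subtraction of $\delta_0$, the shifted coordinates of $\delta + \lambda_K$ are $(k, t_1, \ldots, t_m)$.

A partner $K'$ must give the same multiset, so $\td_j - K'_j$ is an element of this multiset lying in $T_j$. Hence $K'_j = K_j$ unless $k \in T_j$. Thus a partner can exist only if $k \in T_i$ and $k \ne t_i$ for some $i$, and it must be given by the formula in~(ii). Conversely, in this situation that formula defines an element $K' \ne K$ of $\kappa(\delta)$ with $|K'| = t_i$. It exchanges $k$ and $t_i$, so it is a partner. Now $k$ lies in some $T_i$ exactly when $\delta$ is integral and $k < \delta_1 - \delta_0$, and then $k \ne t_i$ exactly when $\delta + \lambda_K$ is regular. This proves (i) and~(ii).

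If $k > k' = t_i$, the multiset in decreasing order is
\[
   t_1 > \cdots > t_{i-1} > k > k' > t_{i+1} > \cdots > t_m.
\]
Adding $\delta_0$ gives the shifted coordinates of the unique dominant integral $\mu$ with $\chi_\mu = \chi_{\delta + \lambda_K}$. Counting from $0$, the entries $k$ and $k'$ are in positions $i-1$ and $i$. This proves~(iii).
\end{proof}

By \eqref{symb} and Lemma~\ref{F}, $\dZ(\da)$ acts locally finitely on $\D_\gamma(\delta)$, so we may take blocks in \eqref{symb}. If $K$ has no partner, the $\chi_{\delta + \lambda_K}$-block of $\cS^n$ is $\F(\delta + \lambda_K)$ for $n = k$ and zero otherwise. This is Theorem~\ref{main}(i).

If $K$ and $K'$ are partners with $k > k'$, the $\chi_\mu$-block of $\cS^n$ is $\F(\mu[i-1])$ for $n = k$, $\F(\mu[i])$ for $n = k'$, and zero otherwise. This gives Theorem~\ref{main}(ii)(c), an exact sequence
\begin{equation} \label{ext}
   0 \to \F(\mu[i]) \to \D_\gamma(\delta)^{(\mu)} \to \F(\mu[i-1]) \to 0,
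\end{equation}
and the identifications
\begin{equation} \label{window}
   \D_\gamma(\delta)^{(\mu)} = \D^k_\gamma(\delta)^{(\mu:2)} \simeq \bigl( \D^k_\gamma(\delta) \big/ \D^{k'-1}_\gamma(\delta) \bigr)^{(\mu)}.
\end{equation}
Part~(ii)(d) is the $\ep_0$-coordinate of \eqref{diff}. Note also that all blocks of $\D_\gamma(\delta)$ have finite length and lie in $\cO$. It remains to identify the extension \eqref{ext}.

\section{Injectivity} \label{INJ}

\begin{proof}[Proof of Theorem~\ref{coind}]
Let $C := \Hom_\dl(\dU(\da), V)$ be the coinduced module. It consists of the left $\dU(\dl)$-linear maps $h: \dU(\da) \to V$, with action $(Xh)(z) := h(zX)$. By the Poincar\'e-Birkhoff-Witt theorem, $h$ may be prescribed freely on the monomials $Y^B \partial^A$ with $A, B \in \bN^m$. Let $C_0$ be the space of those $h$ vanishing on all but finitely many of these monomials.

By Lemma~\ref{action}, $\ev$ is an $\dl$-map, so $\hat u(z) := \ev(z \cdot u)$ defines an $\da$-map $u \mapsto \hat u$ from $\D_\gamma(\delta)$ to $C$. By \eqref{divY}, $\sigma(Y_j) u$ vanishes at $x = 0$. Hence for $u \in \cS^n$,
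\[
   (Y_j \cdot u)|_{x=0} = -q_n\, \partial_{\xi_j} \bigl( u|_{x=0} \bigr).
\]
It follows that for an arbitrary element $u = \sum_{A,B} x^A \xi^B u_{A,B}$, where $u_{A,B} \in V$,
\[
   \hat u(Y^B \partial^A) = (-1)^{|B|}\, q_1 q_2 \cdots q_{|B|}\, A!\, B!\, u_{A,B}.
\]
Our hypothesis on $\gamma$ says that $q_n \ne 0$ for all $n \ge 1$. Therefore $u \mapsto \hat u$ is an isomorphism from $\D_\gamma(\delta)$ onto $C_0$.

By Frobenius reciprocity, the $\da$-maps $\Phi: M \to C$ correspond bijectively to the $\dl$-maps $\varphi: M \to V$, via $\Phi(v)(z) = \varphi(zv)$. For $M$ in $\cO$, every such $\Phi$ takes values in $C_0$. Indeed, let $v$ be a weight vector. Then $\partial^A v = 0$ for all but finitely many $A$. For fixed $A$, the vector $\varphi(Y^B \partial^A v)$ can be non-zero for only one value of $|B|$, because $Y_j$ raises $\E$-eigenvalues by $1$ and $\E$ is scalar on $V$. This proves the stated isomorphism.

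Objects of $\cO$ are $\dl$-semisimple, so $\Hom_\dl(-, V)$ is exact on $\cO$. Hence so is $\Hom_\da(-, N)$ for every direct summand $N$ of $\D_\gamma(\delta)$.
\end{proof}

As a reference module we use $\J(\delta) := \D_{1/(m+1)}(\delta)$, for which $q_n = n$. Its blocks are injective. The next lemma will show that they are indecomposable.

\begin{lemma} \label{notinj}
For $\mu$ dominant integral and $1 \le i \le m$, $\F(\mu[i])$ is not injective in $\cO$.
\end{lemma}

\begin{proof}
Put $\lambda := \mu[i-1]$ and $\lambda' := \mu[i]$. By \eqref{diff}, $\lambda = \lambda' + d(\ep_0 - \ep_i)$ with $d \ge 1$. Since $\lambda$ is admissible, $d e_i \in \kappa(\lambda')$, and it is the partner of $0$. So \eqref{ext} exhibits $\J(\lambda')^{(\mu)}$ as an extension of $\F(\lambda)$ by $\F(\lambda')$. If $\F(\lambda')$ were injective, this would split, and $L := L(\lambda)$ would embed in $\J(\lambda')$. By Theorem~\ref{coind}, $L$ would then contain an $\dl$-submodule $W \simeq L_\dl(\lambda')$. We show that this is impossible.

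Consider the $\dl$-maps
\[
   L \xrightarrow{\ a\ } \du \ot L \xrightarrow{\ b\ } L, \qquad
   a(v) := \sum_j Y_j \ot \partial_j v, \qquad b(Y \ot v) := Yv.
\]
As $L$ is simple, the kernel of $a$ is its top $\dl$-submodule $L_\dl(\lambda)$. As $L = S(\du) L_\dl(\lambda)$, the cokernel of $b$ is also $L_\dl(\lambda)$. Hence $a$ is injective on $W$, and $W$ lies in the image of $b$.

Now $\du \ot L$ is a quotient of $\du \ot S(\du) \ot L_\dl(\lambda)$, and the weight space of $\du \ot S(\du)$ of weight $\lambda' - \lambda = d(\ep_i - \ep_0)$ is the line through $Y_i \ot Y_i^{d-1}$. By \eqref{bound}, $a(W)$ is the only copy of $L_\dl(\lambda')$ in $\du \ot L$. Therefore $b(a(W)) = W \ne 0$. But by \eqref{cas}, $2ba = \Omega' - \Omega$ acts on $W$ by $\chi_{\lambda'}(\Omega) - \chi_\lambda(\Omega) = 0$, a contradiction.
\end{proof}

\section{Proofs} \label{PR}

\begin{proof}[Proof of Theorem~\ref{main}]
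After Section~\ref{SM}, only (ii)(a) and (ii)(b) remain. Since $q_n = k + (m+1)\gamma - (k + 1 - n)$, the hypothesis of (b) says precisely that $q_n = 0$ for some $n$ with $k' < n \le k$.

Suppose there is such an $n$. By Lemma~\ref{action}, $\bigoplus_{r \ge n} \cS^r$ is a submodule of $\D_\gamma(\delta)$ complementary to $\D^{n-1}_\gamma(\delta)$. The $\chi_\mu$-blocks of these two submodules are $\F(\mu[i-1])$ and $\F(\mu[i])$. With \eqref{window}, this proves~(b).

Suppose there is no such $n$. For $k' \le n \le k$, multiply $\cS^n$ by the non-zero scalar
\[
   \tau_n := \prod_{r = k'+1}^n \frac{q_r}{r}.
\]
We have $\tau_{n-1} q_n = n \tau_n$ for $k' < n \le k$. By Lemma~\ref{action}, this rescaling is therefore an $\da$-isomorphism from $\D^k_\gamma(\delta) / \D^{k'-1}_\gamma(\delta)$ to the corresponding subquotient of $\J(\delta)$. By \eqref{window}, $\D_\gamma(\delta)^{(\mu)} \simeq \J(\delta)^{(\mu)}$, which is injective by Theorem~\ref{coind}.

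Thus $\D_\gamma(\delta)^{(\mu)} = I \oplus N$ for some $N$, where $I$ is an injective envelope of the submodule $\F(\mu[i])$. By Lemma~\ref{F}, $I \simeq I(\mu[i])$. By \eqref{ext},
\[
   \F(\mu[i-1]) \simeq \bigl( I / \F(\mu[i]) \bigr) \oplus N.
\]
The left side is indecomposable, and the first summand on the right is non-zero by Lemma~\ref{notinj}. Hence $N = 0$, proving~(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In (i), $K = 0$ fails \eqref{R}, so the block is $\D^0_\gamma(\delta) \simeq \F(\delta)$ for every $\gamma$. Taking $\gamma = 1/(m+1)$ shows that $\F(\delta)$ is injective, and its socle is $L(\delta)$. In (ii), sorting the shifted coordinates of $\delta$ gives $\mu$ and $i$. As in the proof of Lemma~\ref{notinj}, $d e_i$ and $0$ are partners, so Theorem~\ref{main}(ii)(a) applies with $k = d$ and $k' = 0$.
\end{proof}

\end{document}
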